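\documentclass[a4paper,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*), font=\normalfont}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OKPlus}{\mathcal{O}_K^+}
\newcommand{\UK}{\mathcal{U}_K}
\newcommand{\UKPlus}{\mathcal{U}_K^+}
\newcommand{\UKsq}{\mathcal{U}_K^2}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
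\newcommand{\qf}[1]{\langle#1\rangle}

\title{Kitaoka's Conjecture and the neighbours of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal quadratic form, totally real number field, Kitaoka's Conjecture, sum of squares, indecomposable, sail}
\subjclass[2020]{11E12, 11E20, 11E25, 11R04, 11R80}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kala--Kramer--Kr\'asensk\'y on universal ternary classical quadratic forms over totally real fields. It needs neither computer calculations nor Siegel's theorem on sums of squares. The same argument yields the full Kitaoka's Conjecture, recently established by Kala--Kominers--Oller--Yatsyna: such a form can exist only over $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four squares suffice to represent all positive integers, whereas no positive definite form in three variables over $\Z$ represents them all (see, e.g., \cite[Lemma~3]{EK}). Over number fields, three variables may be enough.

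Let $K$ be a totally real number field, $\OK$ its ring of integers, and $\OKPlus$ the set of totally positive elements of $\OK$. A quadratic form over $\OK$ is \emph{classical} if its Gram matrix has entries in $\OK$, and \emph{universal} if it is totally positive definite and represents all of $\OKPlus$. We write $\UK\supset\UKPlus\supset\UKsq$ for the groups of units, totally positive units, and squares of units.

Maass \cite{Ma} proved that $x^2+y^2+z^2$ is universal over $\Q(\sqrt5)$, and Siegel \cite{Si} that sums of squares exhaust $\OKPlus$ only for $K=\Q$ and $\Q(\sqrt5)$. Kitaoka conjectured that only finitely many fields $K$ admit a universal ternary classical form. Chan--Kim--Raghavan \cite{CKR} showed that the quadratic ones are exactly $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$. Our aim is a simpler proof of the following two theorems of Kala--Kramer--Kr\'asensk\'y \cite[Thms.~1.1 and~1.2]{KKK}, which apply in all degrees.

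\begin{theorem}\label{Th:unramified}
If $2$ is unramified in a totally real number field $K$, then a universal ternary classical quadratic form over $K$ exists precisely when $K=\Q(\sqrt5)$.
\end{theorem}

\begin{theorem}\label{Th:squares}
Assume that there is a universal ternary classical quadratic form over a totally real number field $K$, and that
\begin{enumerate}[(A)]
\item $\sqrt2\notin K$ or
\item $|\UKPlus/\UKsq|\geq2$.
\end{enumerate}
Then all elements of $2\OKPlus$ are sums of four squares in $\OK$, and $[K:\Q]\neq4$.
\end{theorem}

The proofs in \cite{KKK} rely on Siegel's theorem, on the computer-assisted classification of quartic fields in which all of $2\OKPlus$ consists of sums of squares \cite{KY}, and on the exclusion of biquadratic fields \cite{KTZ}. After further work on quartic \cite{KK} and real cyclotomic fields \cite{Kra}, Kala--Kominers--Oller--Yatsyna \cite[Thm.~1.2]{KKOY} settled the whole conjecture.

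\begin{theorem}\label{Th:Kitaoka}
A totally real number field with a universal ternary classical quadratic form is one of $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$.
\end{theorem}

Their proof takes Theorem~\ref{Th:unramified} and the structure theorem \cite[Thm.~3.1]{KKK} as inputs. It continues with two separate classifications, for $\UKPlus\neq\UKsq$ and $\UKPlus=\UKsq$, using elements of minimal trace outside suitable subfields and subgroups.

We prove all three theorems together. Apart from textbook facts, we quote only Maass's example and the nonexistence of a universal ternary form over $\Q$. In Section~\ref{Sec:Squares} we get representations by sums of squares from one determinant identity. In Section~\ref{Sec:Divisors} we deduce that every indecomposable divides $2$. The main simplification is in Section~\ref{Sec:Neighbours}. The edges at the vertex $1$ of the convex hull of $\OKPlus$, together with $1$, span $K$. A short argument puts each of these edges into one of the three quadratic fields. This bounds the degree at once, so quartic fields need no special treatment. For Theorem~\ref{Th:unramified} alone, Section~\ref{Sec:Divisors} can be skipped, see Remark~\ref{Rem:Siegel}.

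Several ingredients are taken from earlier work. Descent by square roots of indecomposables goes back to Siegel \cite{Si}. Representing the determinant by the form is an idea of \cite{KKK}, whose Section~3 is also the model for our Subsection~\ref{Subsec:Unit}. The use of identity \eqref{eq:Gram}, a version of Lemma~\ref{Lemma:extremal}(b), and Step~2 in Subsection~\ref{Subsec:NoUnit} appear in \cite{KKOY}. So do the test elements $1+\mu\pm b$, which are used there for $\mu$ of minimal trace, following Siegel's approach. The boundary of the convex hull of $\OKPlus$, called the \emph{sail}, was applied to universal forms by Kala--Man \cite{KM}. What we add is the direct proof of Proposition~\ref{Prop:powers} and the passage from minimal traces to edges. As in the three theorems, we consider only quadratic forms, and not non-free lattices.

\section{Preliminaries}\label{Sec:Prelim}

Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of the totally real field $K$. We write $\alpha\succ\beta$ if $\sigma_i(\alpha)>\sigma_i(\beta)$ for all $i$, and $\alpha\succeq\beta$ if we also allow $\alpha=\beta$. The notation $\alpha\sim\beta$ means that $\alpha$ and $\beta$ are associates. Since $|\UK/\UKsq|=2^d$, the signatures of units form a subgroup of index $|\UKPlus/\UKsq|$ in $\{\pm1\}^d$.

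\begin{convention}
Quadratic forms are classical and totally positive definite. A square means the square of an element of $\OK$; for elements of $\OK$, this is the same as being a square in $K$.
\end{convention}

Put $n(\xi)=|\mathrm N_{K/\Q}(\xi)|^{1/d}$; this does not depend on the field containing $\xi$. By H\"older's inequality,
\begin{equation}\label{eq:Holder}
n(\alpha+\beta)\geq n(\alpha)+n(\beta)\qquad\text{for }\alpha,\beta\succ0,
\end{equation}
with equality only if $\alpha/\beta\in\Q$.

We will compare elements by their norms, and we need to break ties. Enumerate the prime ideals as $\ip_1,\ip_2,\dots$. For nonzero $\xi,\eta\in\OK$, say that $\xi$ is \emph{smaller} than $\eta$, written $\xi\lhd\eta$, if the sequence $(n(\xi),v_{\ip_1}(\xi),v_{\ip_2}(\xi),\dots)$ lexicographically precedes that of $\eta$. Write $\xi\unlhd\eta$ if $\xi\lhd\eta$ or $\xi\sim\eta$. This well-orders the classes of associates and is compatible with multiplication. For $\alpha,\beta\in\OKPlus$ with $\alpha\unlhd\beta$, inequality \eqref{eq:Holder} gives
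\begin{equation}\label{eq:order}
\beta\lhd\alpha+\beta,\qquad\text{and}\qquad 2\alpha\lhd\alpha+\beta\ \text{ unless }\alpha=\beta.
\end{equation}

Call a nonzero $\xi\in\OK$ \emph{extremal} if it is not the sum of two elements of $\OK$ that have the same signature as $\xi$. An \emph{indecomposable} is a totally positive extremal element. Note that if $\lambda$ is a nonsquare indecomposable and $x\in\OK$ satisfies $x^2\preceq\lambda$, then $x=0$. In particular, an indecomposable that is a sum of squares is a square.

\begin{lemma}\label{Lemma:extremal}
A nonzero $\xi\in\OK$ is extremal in each of the following cases:
\begin{enumerate}
\item $\xi$ divides an extremal element.
\item $t\xi^2\prec4\lambda$ for some $t\in\OKPlus$ and some indecomposable $\lambda$.
\item $2\nmid\xi$ and $n(\xi)<\sqrt5$. This holds in particular if $\xi\lhd2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi=\xi_1+\xi_2$ with summands of the same signature. Then all nonzero multiples of $\xi$ decompose as well, which gives (a). Further, $\xi^2=(\xi_1-\xi_2)^2+4\xi_1\xi_2$ and $\xi_1\xi_2\succ0$. In case (b) we get $0\prec t\xi_1\xi_2\prec\lambda$, which is impossible. In case (c) we have $\xi_1\neq\xi_2$, so \eqref{eq:Holder} gives $n(\xi)^2\geq1+4$, again a contradiction.
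\end{proof}

\begin{lemma}\label{Lemma:Kronecker}
Let $t\in\OK$ satisfy $0\prec t\prec4$.
\begin{enumerate}
\item If $t\prec3$, then $t$ is $1$, $2$, or $\bigl(\frac{1\pm\sqrt5}2\bigr)^2$. In particular, if $t\preceq2$, then $t$ is $1$ or $2$.
\item If $t$ is a nonunit dividing $2$ and $\sqrt{2+\sqrt2}\notin K$, then $t$ is $2$ or $2\pm\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kronecker's theorem \cite{Kro}, an algebraic integer with all conjugates in $(-2,2)$ equals $\zeta+\zeta^{-1}$ for a root of unity $\zeta$ of some order $r\geq3$. Thus $t=2+\zeta+\zeta^{-1}=\zeta^{-1}(1+\zeta)^2$. In (a), the conjugate $2+2\cos(2\pi/r)$ is less than $3$, so $r\leq5$. For (b), recall that $1+\zeta$ is a unit unless the order of $-\zeta$ is a power of a prime $p$, in which case it divides $p$. Hence $r$ is a power of $2$, and $16\nmid r$ because $2\cos(2\pi/16)\notin K$.
\end{proof}

\section{Sums of squares}\label{Sec:Squares}

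From now on, we will refer to the following assumption:
\begin{equation}\label{Assum}
\fbox{\parbox{0.82\textwidth}{$K$ is a totally real number field with a universal ternary quadratic form $Q$.}}
\tag{$\star$}
\end{equation}
Part (a) of the next proposition is \cite[Thm.~4.1]{KKK}; for part (b), compare \cite[Prop.~4.10]{KKK} and \cite[Lemma~4.2]{KKOY}.

\begin{proposition}\label{Prop:squares}
Suppose \eqref{Assum}.
\begin{enumerate}
\item If $\sqrt2\notin K$, then $x^2+y^2+2z^2+2w^2$ represents all of $2\OKPlus$, and $2\lambda$ is a sum of two squares for each nonsquare indecomposable $\lambda$.
\item The product of two nonsquare indecomposables is a sum of two squares.
\end{enumerate}
\end{proposition}

\begin{proof}
As $Q$ is classical, a vector representing $1$ splits off orthogonally. Its complement has trivial Steinitz class, so $Q\simeq\qf1\perp q$ for a binary form $q$. Let $B$ be the bilinear form with $B(v,v)=q(v)$, let $\delta\in\OKPlus$ be its determinant, and put $[v,w]=v_1w_2-v_2w_1$ for $v,w\in\OK^2$. Computing the Gram determinant of $v,w$ gives
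\begin{equation}\label{eq:Gram}
q(v)q(w)=B(v,w)^2+\delta[v,w]^2.
\end{equation}
By universality, $\delta=c^2+q(f)$ for some $c\in\OK$ and $f\in\OK^2$. Then $\delta[v,f]^2\preceq q(v)q(f)\preceq q(v)\delta$, so
\begin{equation}\label{eq:bound}
[v,f]^2\preceq q(v)\qquad\text{for all }v\in\OK^2.
\end{equation}

(b) Two nonsquare indecomposables must be of the form $q(v)$ and $q(w)$, and $[v,f]=[w,f]=0$ by \eqref{eq:bound}. If $f\neq0$, then $[v,w]=0$. If $f=0$, then $\delta=c^2$. In both cases the claim follows from \eqref{eq:Gram}.

(a) Write $2=x^2+q(v)$. By Lemma~\ref{Lemma:Kronecker}(a), the only squares $\preceq2$ are $0$ and $1$, so $q(v)\in\{1,2\}$.

If $q(v)=1$, then by \eqref{eq:Gram}, every $\alpha\in\OKPlus$ has the form $x^2+y^2+\delta z^2$. For $\alpha=2\delta$ we get $z^2\in\{0,1\}$, so $2\delta$ equals $x^2+y^2$ or $(x+y)^2+(x-y)^2$. Thus $2\delta$ is a sum of two squares, and so $2\alpha$ has the required form for every $\alpha$.

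If $q(v)=2$, then every element of $2\OKPlus$ has the form $2x^2+B(v,w)^2+\delta[v,w]^2$. It suffices to write the last term as $y^2+2z^2$. By \eqref{eq:bound}, $[v,f]\in\{0,\pm1\}$. If $[v,f]=\pm1$, then $2q(f)=B(v,f)^2+\delta$, and hence $\delta=B(v,f)^2+2c^2$. If $[v,f]=0$, then $[v,w]f=[f,w]v$, and hence $\delta[v,w]^2=(c[v,w])^2+2[f,w]^2$.

Finally, if $2\lambda=x^2+y^2+2z^2+2w^2$ for a nonsquare indecomposable $\lambda$, then $z^2,w^2\preceq\lambda$, so $z=w=0$.
\end{proof}

\section{Indecomposables divide \texorpdfstring{$2$}{2}}\label{Sec:Divisors}

Let $\pi$ be a smallest nonzero nonunit of $\OK$. Then $\pi\unlhd2$, and no associate of $\pi$ is a square. Put
\[
P=\{0\}\cup\{u\pi^k\mid u\in\UK,\ k\geq0\}.
\]
Every $\xi\in\OK\setminus P$ satisfies $\pi\lhd\xi$. The goal of this section is the following statement.

\begin{proposition}\label{Prop:powers}
Suppose \eqref{Assum}. Then $P$ contains $2$ and all indecomposables. Consequently, for every indecomposable $\lambda$, the quotient $2/\lambda$ is a nonunit of $\OK$.
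\end{proposition}

The second claim follows from the first because no indecomposable is divisible by $2$. We prove the first claim in the next two subsections.

\subsection{Fields with a nonsquare positive unit}\label{Subsec:Unit}

\begin{lemma}\label{Lemma:unit}
Suppose \eqref{Assum} and let $\ve\in\UKPlus\setminus\UKsq$.
\begin{enumerate}
\item Each indecomposable, and also the number $2$, is a square or $\ve$ times a square.
\item For each nonzero $\xi\in\OK$, one of $\xi$ and $\pi\xi$ has a totally positive associate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\lambda$ is a nonsquare indecomposable, then the indecomposable $\ve\lambda$ is a sum of two squares by Proposition~\ref{Prop:squares}(b), so it is a square. If $2$ is not a square, then $2\ve=x^2+y^2$ by Proposition~\ref{Prop:squares}(a). Here $x^2/\ve\in\{0,1,2\}$ by Lemma~\ref{Lemma:Kronecker}(a), and $x^2\neq\ve$. So $2\ve$ equals $y^2$ or $x^2$.

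(b) Part (a) applied to units gives $|\UKPlus/\UKsq|=2$, so the signatures of units have index $2$. It also shows that $\pi\not\sim2$, so $\pi$ is extremal by Lemma~\ref{Lemma:extremal}(c). As $\pi$ is not associated to a square, it has no totally positive associate by (a). Hence its signature represents the nontrivial coset.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:powers} when $\UKPlus\neq\UKsq$]
Write $2=u\rho^2$ with $u\in\UKPlus$ and $\rho\in\OK$. If $\rho\notin P$, then $\rho\lhd\pi\rho\lhd2$, so Lemmas~\ref{Lemma:extremal}(c) and~\ref{Lemma:unit}(b) give an indecomposable outside $P$ that is smaller than $2$. Hence it suffices to show that all indecomposables lie in $P$.

Let $\lambda$ be a smallest counterexample. We have $\lambda\sim\xi^2$ with $\xi\notin P$, so $\xi\lhd\pi\xi\lhd\lambda$. The element $\pi\xi$ is extremal. Indeed, if $\rho\notin P$, then $\pi\xi\lhd\lambda\lhd2$. If $\rho\in P$, then $\pi\xi$ divides $\rho\xi$, which is extremal by Lemma~\ref{Lemma:extremal}(b), as $u(\rho\xi)^2\prec4\xi^2$ and $\xi^2$ is indecomposable. Thus $\xi$ and $\pi\xi$ are extremal, lie outside $P$, and are smaller than $\lambda$. By Lemma~\ref{Lemma:unit}(b), this contradicts the choice of $\lambda$.
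\end{proof}

We can now show that (B) implies (A) in Theorem~\ref{Th:squares}. The first half of the proof follows \cite[Lemma~3.8]{KKK}.

\begin{corollary}\label{Cor:noSqrt2}
Suppose \eqref{Assum} and $\UKPlus\neq\UKsq$. Then $\sqrt2\notin K$.
\end{corollary}

\begin{proof}
Assume that $\sqrt2\in K$, and let $\ve\in\UKPlus\setminus\UKsq$. Then $\ve=q(v)$ for some $v$, so by \eqref{eq:Gram} the form $x^2+\ve y^2+\gamma z^2$ is universal for $\gamma=\ve\delta$. Scaling by $\ve$ shows that it is also universal for $\gamma=\delta$. In a representation of $3$ by either form, each summand is a square or equals $3$, by Lemma~\ref{Lemma:Kronecker}(a). If neither $3$ nor $3\ve$ were a square, this would force $y=0$ and $z\neq0$. Then both $\ve\delta$ and $\delta$, and hence $\ve$, would lie in $K^{\times2}\cup3K^{\times2}$, which is absurd. So $3\sim\xi^2$ for some $\xi\in\OK$.

The indecomposable $2+\sqrt2\sim\sqrt2$ is associated to a square, so $n(\pi)\leq2^{1/4}$. Thus $n(\pi\xi)\leq18^{1/4}<\sqrt5$, and $2\nmid\pi\xi$ as $\xi$ is coprime to $2$. By Lemma~\ref{Lemma:extremal}, $\pi\xi$ and $\xi$ are extremal. One of them is associated to an indecomposable, and therefore divides $2$. But $\xi$ is a nonunit dividing $3$.
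\end{proof}

\subsection{Fields without nonsquare positive units}\label{Subsec:NoUnit}

\begin{proof}[Proof of Proposition~\ref{Prop:powers} when $\UKPlus=\UKsq$]
Now every nonzero element has a totally positive associate. We choose $\pi\succ0$, with $\pi=2$ if $\pi\sim2$. Then $\pi$ is a nonsquare that is either $2$ or indecomposable. By Proposition~\ref{Prop:squares},
\begin{equation}\label{eq:pi}
\pi\lambda\text{ is a sum of two squares for every nonsquare indecomposable }\lambda.
\end{equation}

\emph{Step 1: There is $\rho\in\OK$ with $\rho^2=2$ or $\rho^2=2\pi$.}
This is clear if $\sqrt2\in K$ or $\pi=2$. Otherwise $2\pi=x^2+y^2$ by Proposition~\ref{Prop:squares}(a), and $x\neq\pm y$ as $\pi$ is not a square. The two integers $\pi\pm xy=(x\pm y)^2/2$ are totally positive nonsquares, hence nonunits, and so neither is smaller than $\pi$. Their sum is $2\pi$, so they are equal by \eqref{eq:order}. Take $\rho=x+y$.

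\emph{Step 2: $\pi$ and $2$ are not coprime} (cf.\ \cite[Lemma~3.7 and Prop.~4.3]{KKOY}).
Otherwise, Step~1 gives a prime $\ip\nmid\pi$ with $\ip^2\mid2$. Let $\gamma$ be a smallest element with $v_\ip(\gamma)=1$, chosen totally positive. If $\gamma=\gamma_1+\gamma_2$ with $\gamma_i\in\OKPlus$, then $\gamma_1-\gamma_2=\gamma-2\gamma_2$ has valuation $1$ and $n(\gamma_1-\gamma_2)<n(\gamma)$. So $\gamma$ is a nonsquare indecomposable. By \eqref{eq:pi}, $\pi\gamma=x^2+y^2\equiv(x+y)^2\pmod{\ip^2}$, which contradicts $v_\ip(\pi\gamma)=1$.

\emph{Step 3: Descent.}
If $2\notin P$, then $\rho\notin P$ and $\rho\lhd2$, so $\rho$ is extremal. Hence it suffices to show that all extremal elements lie in $P$. Let $\lambda\succ0$ be a smallest counterexample. Its proper divisors lie in $P$, so $\lambda$ is not a square and $\pi\nmid\lambda$. By \eqref{eq:pi},
\[
\pi\lambda=x^2+y^2,\qquad 2\pi\lambda=(x+y)^2+(x-y)^2.
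\]
After changing the sign of $y$ if necessary, either $x+y=0$, or $x\pm y$ are nonzero and $x+y\unlhd x-y$. Let $\xi\in\{x,y,x+y\}$ be nonzero. Then $\xi^2\prec2\pi\lambda$, and $\xi^2\unlhd\pi\lambda\lhd\lambda^2$ by \eqref{eq:order}. Moreover, $\xi$ is extremal: if $2\in P$, use Lemma~\ref{Lemma:extremal}(b) with $t=2/\pi$, and if $2\notin P$, use $\xi\lhd\lambda\unlhd\rho\lhd2$. By the choice of $\lambda$, the elements $x$, $y$, $x+y$ lie in $P$, so each is a unit or a multiple of $\pi$.

If $\pi$ divided one of $x,y$, then it would divide both, and hence also $\lambda$. So $x$ and $y$ are units. By Step~2,
\[
(x+y)^2=\pi\lambda+2xy
\]
is not a unit, so $\pi\mid x+y$. The same equation now shows that $\pi\mid2$ and $\pi^2\nmid2$.

If $2\in P$, this means that $\pi=2$. Then $\lambda=\bigl(\frac{x+y}2\bigr)^2+\bigl(\frac{x-y}2\bigr)^2$ is a sum of squares, a contradiction.

If $2\notin P$, then $\pi\lambda\lhd2$. For $\rho^2=2$ this follows from $\pi\lhd\lambda\unlhd\rho$. For $\rho^2=2\pi$, the element $\rho/\pi$ is integral, extremal, and not in $P$, so $\pi\lambda\unlhd\rho\lhd2$. Thus $\pi\lambda=x^2+y^2$ is indecomposable, again a contradiction.
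\end{proof}

\subsection{Square classes of indecomposables}

Put $\nu=2$ if $\sqrt2\notin K$, and $\nu=2+\sqrt2$ otherwise.

\begin{corollary}\label{Cor:classes}
Suppose \eqref{Assum} and let $\lambda$ be indecomposable.
\begin{enumerate}
\item One of $\lambda$ and $\nu\lambda$ is a square.
\item If $\lambda\succeq\frac12$, then $\lambda$ is $1$ or $2\pm\sqrt2$.
\end{enumerate}
\end{corollary}

\begin{proof}
First we show that $\vartheta=\sqrt{2+\sqrt2}\notin K$. Otherwise $\UKPlus=\UKsq$ by Corollary~\ref{Cor:noSqrt2}. The minimal polynomial of $\vartheta$ is $X^4-4X^2+2$, so $n(1+2\vartheta)=17^{1/4}<\sqrt5$. By Lemma~\ref{Lemma:extremal}(c), $1+2\vartheta$ is associated to an indecomposable, but it does not divide $2$. Thus $\vartheta\notin K$, and $\nu$ is not a square.

(a) If $\UKPlus\neq\UKsq$, then $\nu=2$ and Lemma~\ref{Lemma:unit}(a) applies. If $\UKPlus=\UKsq$, then every totally positive nonsquare in $P$ is $\pi$ times a square, and $\lambda,\nu\in P$ by Proposition~\ref{Prop:powers}.

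(b) The element $t=2/\lambda$ is a nonunit dividing $2$, and $0\prec t\prec4$. Apply Lemma~\ref{Lemma:Kronecker}(b).
\end{proof}

\section{Neighbours of \texorpdfstring{$1$}{1}}\label{Sec:Neighbours}

We call $\mu\in\OKPlus\setminus\{1\}$ a \emph{neighbour} of $1$ if there is a $\Q$-linear map $\ell\colon K\to\R$ such that
\[
\ell(1)=\ell(\mu)=1\qquad\text{and}\qquad\ell(\alpha)>1\ \text{ for all }\alpha\in\OKPlus\text{ outside }1+\Z(\mu-1).
\]
Geometrically, $\mu$ is the lattice point next to $1$ on an edge of the sail. Since $\ell\geq1$ on $\OKPlus$, every neighbour is indecomposable. The next two lemmas hold in every totally real number field.

\begin{lemma}\label{Lemma:span}
The number $1$ and its neighbours span $K$ over $\Q$.
\end{lemma}

\begin{proof}
We may assume that $d\geq2$. For $y\in\R^d$ put $\ell_y=\sum_iy_i\sigma_i$. Let $\Delta$ be the simplex given by $y_i\geq0$ and $\ell_y(1)=1$, and let
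\[
\Pi=\{y\in\Delta\mid\ell_y(\alpha)\geq1\text{ for all }\alpha\in\OKPlus\setminus\{1\}\}.
\]
For each $i$, Minkowski's theorem gives a nonzero square $\alpha_i$ with $\sigma_j(\alpha_i)<1$ for all $j\neq i$. The inequalities $\ell_y(\alpha_i)\geq1$ define a compact subset of $\Delta$ on which no coordinate vanishes, so all coordinates are at least some $c>0$ there. On this subset, $\ell_y(\alpha)\geq c\operatorname{Tr}_{K/\Q}(\alpha)>1$ for all but finitely many $\alpha\in\OKPlus$. Hence finitely many of the inequalities suffice to define $\Pi$, and $\Pi$ is a polytope that avoids the boundary of $\Delta$. By the AM--GM inequality, the barycentre of $\Delta$ satisfies all the inequalities strictly, so $\dim\Pi=d-1$.

Each facet $F$ of $\Pi$ is therefore given by $\ell_y(\mu-1)=0$ for some $\mu\in\OKPlus\setminus\{1\}$. Replacing $\mu$ by the lattice point next to $1$ on the segment from $1$ to $\mu$, we may assume that $\Q(\mu-1)\cap\OK=\Z(\mu-1)$. Take $y$ in the relative interior of $F$, and suppose that $\ell_y(\alpha)=1$ with $\alpha\in\OKPlus$. The linear function $z\mapsto\ell_z(\alpha-1)$ is nonnegative on $F$ and vanishes at $y$, so it vanishes on $F$. As $F$ spans a hyperplane of $\R^d$, this function is proportional to $z\mapsto\ell_z(\mu-1)$. So all conjugates of $(\alpha-1)/(\mu-1)$ are equal, and $\alpha-1\in\Z(\mu-1)$. Thus $\mu$ is a neighbour.

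If $1$ and these neighbours did not span $K$, then some $\ell_z$ with $z\neq0$ would vanish on all of them. The direction $z$ would be parallel to $\Delta$ and to every facet of $\Pi$, which is impossible as $\Pi$ is bounded.
\end{proof}

\begin{lemma}\label{Lemma:edge}
Let $\mu$ be a neighbour of $1$, and let $b\in\OK$ satisfy $b^2\prec4\mu$. Then one of $1+\mu\pm b$ is indecomposable, or $b\in\Z(\mu-1)$.
\end{lemma}

\begin{proof}
Both elements are totally positive, as $b^2\prec4\mu\preceq(1+\mu)^2$, and their values under $\ell$ add up to $4$. If both decompose, then all four summands have $\ell=1$, so they lie in $1+\Z(\mu-1)$. Hence $1+\mu+b\in2+\Z(\mu-1)$.
\end{proof}

\begin{proposition}\label{Prop:neighbours}
Suppose \eqref{Assum}. Then each neighbour $\mu$ of $1$ lies in $\Q(\sqrt2)$, $\Q(\sqrt3)$, or $\Q(\sqrt5)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{Cor:classes}(a), $a\mu=b^2$ with $a\in\{1,\nu\}$ and $b\in\OK$; we take $a=1$ if $\mu$ is a square. Proposition~\ref{Prop:powers} gives $n(\mu)<2$, so $n(b)<2$, and $b$ is not divisible by any rational integer greater than $1$. By Lemma~\ref{Lemma:edge}, for a suitable sign of $b$ one of the following holds:
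\begin{enumerate}[(i)]
\item $b=\mu-1$, or
\item $\alpha=1+\mu-b$ is indecomposable.
\end{enumerate}
Note that $\alpha=1-\frac a4+\frac1a\bigl(b-\frac a2\bigr)^2\succeq1-\frac a4$.

Let $a\in\{1,2\}$. Then either $\alpha\succeq\frac34$, or $\alpha\succeq\frac12$ and $\sqrt2\notin K$. As $2-\sqrt2<\frac34$, in case (ii) Corollary~\ref{Cor:classes}(b) gives $\alpha=1$. Then $\mu=b=a$, but neither $1$ nor $2$ is a neighbour. So (i) holds, i.e., $(\mu-1)^2=a\mu$, and $\mu$ is $\frac{3\pm\sqrt5}2$ or $2\pm\sqrt3$.

Let $a=2+\sqrt2$. Then $\UKPlus=\UKsq$ by Corollary~\ref{Cor:noSqrt2}, so $\mu$ and $a$ are nonunits in $P$. Hence $\pi$ divides $\mu$ and $b$, which excludes (i). So $\alpha\in P$ and $\alpha\equiv1\pmod\pi$, and thus $\alpha$ is a unit. Therefore $a\alpha=b^2-ab+a$ is indecomposable, and $a\alpha\succeq a-\frac{a^2}4=\frac12$. By Corollary~\ref{Cor:classes}(b), $b^2-ab+a=2\pm\sqrt2$, that is,
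\[
b(b-a)=0\qquad\text{or}\qquad(b-2)(b-\sqrt2)=0.
\]
In both cases $\mu=b^2/a\in\Q(\sqrt2)$.
\end{proof}

\section{Proofs of main theorems}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Th:Kitaoka}]
By Lemma~\ref{Lemma:span} and Proposition~\ref{Prop:neighbours}, $K$ is spanned over $\Q$ by $1$ and those of $\sqrt2,\sqrt3,\sqrt5$ that it contains. It cannot contain two of them, as their product lies outside this span. Finally, $K\neq\Q$, since there is no universal ternary form over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:unramified}]
Of the three fields in Theorem~\ref{Th:Kitaoka}, only $\Q(\sqrt5)$ has $2$ unramified. Over this field, $x^2+y^2+z^2$ is universal \cite{Ma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:squares}]
Condition (B) implies (A) by Corollary~\ref{Cor:noSqrt2}. Under (A), Proposition~\ref{Prop:squares}(a) writes each element of $2\OKPlus$ as
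\[
x^2+y^2+2z^2+2w^2=x^2+y^2+(z+w)^2+(z-w)^2.
\]
By Theorem~\ref{Th:Kitaoka}, $[K:\Q]=2$, so $K$ is not quartic.
\end{proof}

\begin{remark}\label{Rem:Siegel}
Theorem~\ref{Th:unramified} can be reached without Section~\ref{Sec:Divisors}. Suppose \eqref{Assum} with $2$ unramified. For a nonsquare indecomposable $\lambda$, the equation $2\lambda=x^2+y^2$ from Proposition~\ref{Prop:squares}(a) would force $x\equiv y\pmod2$, making $\lambda$ a sum of squares. So all indecomposables are squares, and in particular $\UKPlus=\UKsq$. A smallest extremal nonunit would be associated to the square of a smaller one, so all indecomposables are units.

Now let $\mu=b^2$ be a neighbour of $1$. If $1+\mu\pm b\succeq\frac34$ were a unit, then its inverse would be $1$ by Lemma~\ref{Lemma:Kronecker}(a), giving $\mu=1$. By Lemma~\ref{Lemma:edge}, the unit $b$ is therefore $\pm(\mu-1)$, and $\mu=\frac{3\pm\sqrt5}2$. Lemma~\ref{Lemma:span} yields $K\subset\Q(\sqrt5)$. As we used only that all indecomposables are squares, this also proves Siegel's theorem.
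\end{remark}

\end{document}
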